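\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{rem}[teo]{Remark}
\newtheorem*{defi}{Definition}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\id}{id}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ra}{\rightarrow}
\newcommand{\prf}{{\it Proof.~}}
\newcommand{\eprf}{\hfill $\square$ \smallskip\par}

\begin{document}
\title[Borcea--Voisin mirror symmetry]{Borcea--Voisin mirror symmetry for irreducible holomorphic symplectic manifolds}
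\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the mirror theorem of Borcea and Voisin from K3 surfaces to manifolds of $K3^{[n]}$-type and of generalized Kummer type, in every dimension. A natural non-symplectic involution and its lattice-theoretical mirror give Calabi--Yau orbifolds with mirror Hodge diamonds, once the second is endowed with a $B$-field of order two. For the proof we determine all the twisted Hodge numbers of the fixed locus of the mirror involution.
\end{abstract}
\maketitle

\section{Introduction}

Mirror symmetry predicts that Calabi--Yau varieties of dimension $d$ come in pairs whose Hodge numbers are exchanged by $p\mapsto d-p$. For an irreducible holomorphic symplectic manifold this test is empty, because its Hodge diamond is its own mirror image (see Verbitsky \cite{V}). The test acquires content when the manifold carries a non-symplectic involution.

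Borcea \cite{Borcea} and Voisin \cite{Voisin} discovered that most K3 surfaces with such an involution $(S,\tau)$ have a partner $(\check S,\check\tau)$, and that the threefolds obtained by resolving $(S\times E)/(\tau,-1)$ and $(\check S\times E)/(\check\tau,-1)$, where $E$ is an elliptic curve, have mirror Hodge diamonds. The partner is given by the lattice-theoretical mirror construction of Dolgachev and Nikulin \cite{Dolgachev}; for abelian surfaces see Fan and Lai \cite{FanLai}.

In \cite{Camere} Camere carried this construction over to higher dimensions and defined mirror pairs of non-symplectic involutions. Her definition concerns the second cohomology only, and the obvious question is whether these pairs yield mirror Calabi--Yau varieties. Camere, Garbagnati and Mongardi \cite{CGM} computed the Hodge numbers of the crepant resolutions of the quotients $X/\iota$ in dimension four, and the answer appeared to be negative.

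In this paper we show that the answer becomes positive, in all dimensions and for both of Beauville's series, when one side is given a $B$-field. Let $(X,\iota)$ be a Hilbert scheme or a generalized Kummer variety of dimension $2n$ with the involution induced by $\tau$. The mirror involution $(\check X,\check\iota)$ is not induced from a surface: it changes the sign of the class $e$ coming from the Hilbert--Chow divisor. This class defines a local system $\cL$ of order at most two on the fixed locus of $\check\iota$. Our main result, Theorem \ref{main}, says that for every $b\geq 0$ with $n+b$ even the Calabi--Yau orbifolds
$$V=[(X\times E^b)/(\iota,-1)],\qquad \check V=[(\check X\times E^b)/(\check\iota,-1)]$$
of dimension $d=2n+b$ satisfy
$$h^{p,q}_{\orb}(\check V,\cL)=h^{d-p,q}_{\orb}(V)\qquad\text{for all }p,q .$$
For instance, a general EPW sextic with its $B$-field has the mirror Hodge diamond of a smooth Calabi--Yau fourfold with $h^{1,1}=76$ and $h^{3,1}=1$. The theorem covers the mirror pairs in which one involution is natural up to deformation and birational equivalence. For fourfolds of $K3^{[2]}$-type these are all the pairs of \cite{Camere} but one; we make no claim about the others.

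The main work is to compute the Hodge numbers of the fixed locus of $\check\iota$ with coefficients in $\cL$ (Theorem \ref{fixed}). These loci include the ones studied by Flapan, Macr\`i, O'Grady and Sacc\`a \cite{FMOS} for polarizations of square two and divisibility one. We degenerate $\check X$ to a symmetric product. The limit of the fixed locus is in general reducible and very singular, but the nearby cycles of $\cL$ turn out to be semisimple, and they decompose in the manner of G\"ottsche and Soergel \cite{GS}. In the resulting formula the classes of the fixed curve of $\check\tau$ occur with the opposite parity, which is exactly what the mirror symmetry of curves requires.

Twisting orbifold cohomology by a $B$-field goes back to Vafa and Witten \cite{VW} and to Ruan \cite{Ruan}, and it is essential in the work of Hausel and Thaddeus \cite{HT}. Our choice of twist is suggested by Aspinwall's observation that an $A_1$ orbifold carries the $B$-field $\frac12$ \cite{Aspinwall}, and by the description of Hilbert schemes through symmetric product theories \cite{DMVV}.

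Section \ref{prel} collects the notions we need. In Section \ref{smoothing} we construct the mirror involutions and give local models for their degeneration, and in Section \ref{cohom} we compute the cohomology of the fixed locus. The mirror theorem is proved in Section \ref{mirror}. In Section \ref{k3n} we extend it to all members of the lattice polarized families of $K3^{[n]}$-type and give explicit formulas.

\section{Preliminary notions}\label{prel}

\subsection{Surfaces with involution}\label{surf}

Let $S$ be a projective K3 surface or an abelian surface, and let $\tau$ be an involution of the variety $S$ acting by $-1$ on the symplectic form. Its fixed locus $D$ is a smooth curve, possibly empty or disconnected. The invariant lattice $M\subset H^2(S,\IZ)$ is hyperbolic and two-elementary, so it is determined by its rank $r$, the length $a$ of its discriminant group and its parity $\delta$.

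Suppose that $S$ is a K3 surface. Let $c$ be the number of components of $D$ and $g$ the sum of their genera. By Nikulin \cite{Nikulin} we have $c=\frac12(r-a)+1$ and $g=\frac12(22-r-a)$, except that $c=g=0$ for $(r,a,\delta)=(10,10,0)$. If $M^\perp= U\oplus\check M$, where $U$ is the hyperbolic plane, then $\check M$ has invariants $(20-r,a,\delta)$ and is the invariant lattice of a K3 surface with involution $(\check S,\check\tau)$. We call the latter a {\it mirror} of $(S,\tau)$. Its invariants are
\begin{equation}\label{swap}
\check r=20-r,\qquad \check c=g,\qquad \check g=c .
\end{equation}

If $S$ is abelian then $M$ is one of $U$, $U(2)$ and $\langle2\rangle\oplus\langle-2\rangle$, and $M^\perp\cong U\oplus M$. In this case we take $(\check S,\check\tau)=(S,\tau)$.

\subsection{Irreducible holomorphic symplectic manifolds}\label{ihs}

Fix $n\geq2$. We treat Beauville's two series \cite{B} together.
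\begin{description}
\item[Hilbert schemes] If $S$ is a K3 surface, put $N=n$ and $Y=S^{(N)}$.
\item[Generalized Kummer varieties] If $S$ is abelian, put $N=n+1$ and let $Y$ be a $\tau$-stable fibre of the sum map $S^{(N)}\ra S$, for example the fibre over $0$ when $\tau(0)=0$.
\end{description}
Let $X_0\subset S^{[N]}$ be the preimage of $Y$ and $\pi:X_0\ra Y$ the Hilbert--Chow morphism. We still write $\tau$ for the involutions induced on $Y$ and $X_0$, and we call $(X_0,\tau)$ the {\it natural pair} of $(S,\tau)$.

Put $e=c_1(\cO^{[N]})$. This class is $\pi$-ample, and $H^2(X_0,\IZ)=H^2(S,\IZ)\oplus\IZ e$, where the first summand spans $\pi^*H^2(Y,\IQ)$. Consider the isometries
$$\rho^{\pm}=\tau^*\oplus(\pm1).$$
The natural involution acts as $\rho^+$, so its anti-invariant lattice is $M^\perp$. If $M^\perp=U\oplus\check M$, the mirror involution in the sense of \cite{Camere} has invariant lattice $\check M$. In other words, it acts as the isometry $\rho^-$ of $(\check S,\check\tau)$.

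For a partition $\lambda$ of $N$ with $\ell$ parts, let
$$W_\lambda=\Big\{(z_i)\in S^\ell\ \Big|\ \sum\lambda_iz_i\in Y\Big\},$$
let $\nu_\lambda:W_\lambda\ra Y$ be the obvious map, and let $G_\lambda$ be the group permuting equal parts. The fibre of $\pi$ over a cycle with multiplicities $\lambda$ is irreducible of dimension $N-\ell$.

\begin{teo}[\cite{GS}]\label{gs}
There is a $\tau$-equivariant isomorphism
$$R\pi_*\IQ\cong\bigoplus_\lambda(\nu_{\lambda*}\IQ)^{G_\lambda}[-2(N-\ell)].$$
On cohomology it is an isomorphism of Hodge structures, after twisting the summand $\lambda$ by $\IQ(\ell-N)$. The same decomposition holds for $(\IC^2)^{[N]}\ra(\IC^2)^{(N)}$.
\end{teo}

\begin{teo}[\cite{Namikawa}, \cite{MarGalois}]\label{galois}
The Kuranishi spaces $\Def(X_0)$ and $\Def(Y)$ are smooth, and $\pi$ extends to a morphism of the universal families over a finite map $\Def(X_0)\ra\Def(Y)$. This map is the quotient by the reflection in $e$, which acts on $\Def(X_0)$ through the period map.
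\end{teo}

\subsection{Real line bundles}

A {\it Real line bundle} on a manifold $Z$ with an involution $\iota$ is a smooth Hermitian line bundle with an antilinear unitary lift $J$ of $\iota$ such that $J^2=1$. The vectors fixed by $J$ form a real line bundle on $Z^\iota$. Its {\it orientation system} is a rank one local system of $\IQ$-vector spaces on $Z^\iota$.

\begin{lem}\label{real}
Let $Z$ be connected, possibly with boundary, with $H^1(Z,\IZ)=0$ and $Z^\iota\neq\emptyset$. Every $e\in H^2(Z,\IZ)$ with $\iota^*e=-e$ is the Chern class of a Real line bundle, unique up to isomorphism. An automorphism of this bundle acts on the orientation system by a sign which is the same on all of $Z^\iota$.
\end{lem}
\prf Every map $Z\ra U(1)$ has a logarithm. Choose an antilinear unitary lift $J$ and write $J^2=\exp(if)$. Since $J^2=1$ over $Z^\iota$, we may assume that $f$ vanishes at one fixed point. As $J$ commutes with $J^2$, it follows that $f\circ\iota=-f$, and then $J\exp(-if/2)$ has square $1$. If both $J$ and $J\exp(if)$ have square $1$, then $f\circ\iota=f$ and they are conjugate by $\exp(if/2)$. An automorphism $\exp(if)$ satisfies $f+f\circ\iota=2\pi k$ for some integer $k$, so it equals $(-1)^k$ on $Z^\iota$.\eprf

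In particular, let $\iota$ be a non-symplectic involution of an irreducible holomorphic symplectic manifold $X$ of dimension $2n$, and let $\iota^*e=-e$. The fixed locus $F$ is Lagrangian, and we denote by $\cL$ the orientation system on $F$ defined by $e$. The Hodge numbers $h^{p,q}(F,\cL)$ are those of the anti-invariant cohomology of the corresponding \'etale double cover. They are invariant under deformations of $(X,\iota,e)$.

\subsection{Orbifold Hodge numbers}

Let a finite group $G$ act faithfully on a projective manifold $Z$, preserving a holomorphic volume form. The orbifold cohomology of $[Z/G]$ is the sum, over the conjugacy classes of $G$, of the spaces $H^*(Z^\gamma)^{C(\gamma)}$. Here $C(\gamma)$ is the centralizer, and both Hodge degrees are raised by the age of $\gamma$.

\begin{teo}[\cite{Yasuda}]\label{yasuda}
Two $K$-equivalent complete varieties with Gorenstein quotient singularities have the same orbifold Hodge numbers. In particular this holds for two birational quotients $Z/G$ as above.
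\end{teo}

Now let $(X,\iota,e)$ be as in the previous subsection, let $E$ be an elliptic curve and let $b\geq0$ with $n+b$ even. The involution $(\iota,-1)$ preserves the volume form of $X\times E^b$, and its fixed locus consists of $4^b$ copies of $F$.

\begin{defi}
The twisted orbifold Hodge numbers of $V=[(X\times E^b)/(\iota,-1)]$ are
$$h^{p,q}_{\orb}(V,\cL)=\dim H^{p,q}(X\times E^b)^{(\iota,-1)}+4^b\,h^{p-\frac{n+b}2,\,q-\frac{n+b}2}(F,\cL).$$
\end{defi}

These are the Hodge numbers of $V$ with a $B$-field, in the sense of \cite{Ruan,HT}. Indeed, the Real line bundle is an equivariant real bundle of rank two, and its second Stiefel--Whitney class lies in $H^2(V,\IZ/2)$. On $X$ this class is $e$ modulo $2$. On $F\times B(\IZ/2)$ it is $w^2+wu$, where $w$ is the class of $\cL$ and $u$ generates $H^1(B(\IZ/2),\IZ/2)$. Hence it induces $\cL$ on the twisted sector.

\section{Smoothing of natural involutions}\label{smoothing}

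\subsection{The construction}

The involution $\tau$ of $Y$ lifts to the resolution $X_0$. We show that it also extends to a smoothing of $Y$, where it acts differently on cohomology.

Let $\sigma$ be the class of the symplectic form of $X_0$. Using the Beauville form, put
$$\sigma_t=\sigma+te-\frac{(e,e)}{2(\sigma,\bar\sigma)}\,t^2\bar\sigma .$$
This class is isotropic, so it defines a small disc $\Delta\subset\Def(X_0)$ with coordinate $t$. Let $\pi:\cX\ra\cY$ be the morphism of families over $\Delta$ given by Theorem \ref{galois}. We give the fibre $X_t$ the symplectic form of class $\sigma_t$.

\begin{pro}\label{constr}
The family $\cY$ is projective over $\Delta$, and $\pi$ is an isomorphism over $t\neq0$. There is an involution $\iota$ of $\cY$ over $\Delta$ which restricts to $\tau$ on $Y$ and acts as $\rho^-$ on $H^2(X_t,\IZ)$ for $t\neq0$.
\end{pro}
\prf A $\tau$-invariant ample class on $Y$ is orthogonal to every $\sigma_t$, so it extends to a relatively ample class on $\cY$. For small $t$, a curve in $X_t$ contracted by $\pi$ lies in a small neighbourhood of a fibre of $X_0\ra Y$. Its class is therefore a multiple of the dual of $e$, which is not a Hodge class for $t\neq0$. So no curve is contracted, and $\pi$ is an isomorphism there by normality.

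The involution $\tau$ acts compatibly on the universal deformations of $X_0$ and $Y$. Both $\rho^+$ and the reflection in $e$ send $[\sigma_t]$ to $[\sigma_{-t}]$. By Theorem \ref{galois}, $\tau$ fixes the image of $\Delta$ in $\Def(Y)$ pointwise, and this gives $\iota$. It acts as $\tau^*$ on the classes coming from $Y$, hence as $\rho^+$ or $\rho^-$ on $H^2(X_t,\IZ)$. Only $\rho^-$ preserves the line $\IC\sigma_t$.\eprf

\begin{defi}
The pair $(X_t,\iota)$, for $t\neq0$, is the smoothed pair of $(S,\tau)$.
\end{defi}

Thus the mirror of the natural pair of $(S,\tau)$ is realized by the smoothed pair of $(\check S,\check\tau)$.

\begin{lem}\label{sign}
Identify $H^*(X_t,\IQ)$ with $H^*(X_0,\IQ)$. On the summand $\lambda$ of Theorem \ref{gs} the involution $\iota$ acts as $(-1)^{N-\ell}\tau^*$.
\end{lem}
\prf The action of $\tau$ on the universal deformations gives compatible involutions $\tilde\tau$ of $\cX$ and $\cY$ covering $t\mapsto-t$. The automorphism $\iota\tilde\tau$ of $\cY$ is the identity on $Y$ and changes the sign of $e$. The complex of nearby cycles of $\cY$ is $R\pi_*\IQ_{X_0}$, with trivial monodromy, so $\iota\tilde\tau$ acts on this complex, compatibly with cup products on the stalks.

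By Theorem \ref{gs} the complex is, up to shift, a sum of pairwise non-isomorphic simple perverse sheaves. Hence $\iota\tilde\tau$ acts by a scalar on each of them. This scalar can be read on the top cohomology of the fibre of $\pi$ over a general point of the support. That group is spanned by $e^{N-\ell}$, because $e$ is $\pi$-ample.\eprf

\subsection{The strata of the fixed locus}

A point of $Y^\tau$ is a cycle
\begin{equation}\label{cycle}
y=\sum_{i=1}^l m_ip_i+\sum_{j=1}^{l'}k_j(z_j+\tau z_j)
\end{equation}
where $p_i\in D$, $z_j\notin D$ and all the points that appear are distinct. We call the pair of partitions $\beta=(m_1,\dots,m_l;k_1,\dots,k_{l'})$ the {\it type} of $y$, and we say that $\beta$ is {\it odd} if all the $m_i$ are odd. The points of type $\beta$ form a stratum $Z_\beta$.

Let $W_\beta\subset D^l\times S^{l'}$ be the set of all $(p_i;z_j)$, distinct or not, for which the cycle (\ref{cycle}) belongs to $Y$. It is smooth and projective, of dimension $d_\beta$ given by
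$$n-d_\beta=\sum(m_i-1)+\sum(2k_j-2).$$
For a K3 surface it is the whole product; for an abelian surface it is a union of translates of an abelian variety. The map $\nu_\beta:W_\beta\ra Y^\tau$ is finite, and $W_\beta^\circ=\nu_\beta^{-1}(Z_\beta)$ is dense in $W_\beta$.

Let $G_\beta$ be the group generated by three kinds of operations:
\begin{enumerate}
\item the exchange of two points $p_i$ with the same multiplicity;
\item the replacement of one point $z_j$ by $\tau z_j$;
\item the exchange of two points $z_j$ with the same multiplicity.
\end{enumerate}
Then $W_\beta^\circ\ra Z_\beta$ is an \'etale Galois cover with group $G_\beta$. We denote by $\chi_\beta$ the character of $G_\beta$ equal to $-1$ on the operations (1) and (2), and to $1$ on (3).

\subsection{Local models}

We use the Calogero--Moser deformation (see \cite{Nakajima,Wilson,GG}). Consider quadruples $(A,B,i,j)$ consisting of two $m\times m$ matrices, a column and a row, such that $[A,B]+ij$ is a scalar matrix. Let $\cM_m$ be the affine quotient of this space by $GL_m$, and let $\widetilde\cM_m$ be the quotient of the open subset where $i$ is a cyclic vector. The scalar defines a function $t$ on both.

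The family $\widetilde\cM_m$ is smooth and symplectic over the $t$-line, and $\cM_m$ is flat. The map $\widetilde\cM_m\ra\cM_m$ is an isomorphism for $t\neq0$, and for $t=0$ it is $(\IC^2)^{[m]}\ra(\IC^2)^{(m)}$. The class of the symplectic form is linear in $t$. We rescale $t$ so that this class is $te$, where $e$ is again the first Chern class of the tautological bundle. The formula
$$\iota(A,B,i,j)=(A^T,-B^T,j^T,i^T)$$
defines an anti-symplectic involution of $\cM_m$ preserving $t$, so $\iota^*e=-e$. On the central fibre it is induced by $\tau_0(u,v)=(u,-v)$. It commutes with the contracting $\IC^*$-action given by scaling quadruples.

Let $C_m$ be a fibre of $\cM_m$ with $t\neq0$ and put $F_m=C_m^\iota$. Write $p(m)$ for the number of partitions of $m$, and $p'(m)$ for the number of partitions into distinct odd parts.

\begin{lem}\label{euler}
We have $\chi(C_m)=p(m)$ and $\chi(F_m)=p'(m)$. The top nonzero cohomology group of $C_m$ is $H^{2m-2}=\IQ e^{m-1}$. The cohomology of a local system on $F_m$ vanishes above degree $m-1$.
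\end{lem}
\prf The statements on $C_m$ follow from $H^*(C_m)\cong H^*((\IC^2)^{[m]})$, to which each partition of $m$ contributes one class. The proof of Lemma \ref{sign} applies with $\tilde\tau(A,B,i,j)=(A,-B,i,-j)$. Hence the Lefschetz number of $\iota$, which equals $\chi(F_m)$, is $\sum_\lambda(-1)^{m-\ell}$. This is the coefficient of $z^m$ in
$$\prod_{k\geq1}\frac1{(1-z^{2k-1})(1+z^{2k})}=\prod_{k\geq1}(1+z^{2k-1}).$$
Finally, translating $A$ by scalars shows that $F_m$ is the product of $\IC$ and a smooth affine variety of dimension $m-1$.\eprf

For a type $\beta$, let $\cM_\beta$ be the fibre product over the $t$-line of the spaces $\cM_{m_i}$ and of two copies of each $\cM_{k_j}$. It carries an involution, which acts on each doubled factor by $(\xi,\xi')\mapsto(\iota\xi',\iota\xi)$, and a class $e$, the sum of the classes of the factors. In the abelian case we replace $\cM_\beta$ by the subvariety where the traces of the $A$'s add up to zero and so do the traces of the $B$'s. This only removes a factor $(\IC^2,\tau_0)$. Let $o$ be the origin of $\cM_\beta$.

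A {\it framing} of a point $w=(p_i;z_j)\in W_\beta^\circ$ is a choice of Darboux charts centred at the points $p_i$, $z_j$ and $\tau z_j$ in which $\tau$ is given by $\tau_0$. In the abelian case we always use the translates of one fixed linear chart. In the K3 case any two framings are joined by a chain of holomorphic families of framings: rescaling joins a change of chart to its linear part, which lies in $\IC^*$ or in $SL_2(\IC)$. A framing identifies the germ of $Y$ at $y=\nu_\beta(w)$ with the germ at $o$ of the central fibre of $\cM_\beta$.

\begin{pro}\label{local}
This identification extends to an $\iota$-equivariant isomorphism of analytic germs $\phi:(\cY,y)\ra(\cM_\beta,o)$ over $\Delta$. If the framing depends holomorphically on a parameter then, locally in the parameter, $\phi$ can be chosen to do so too. Every such extension $\phi$ identifies the classes $e$ on the Milnor fibres.
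\end{pro}
\prf Let $\widetilde U\subset X_0$ be the preimage of a small contractible Stein neighbourhood of $y$. Both $\cX$ and the resolution of $\cM_\beta$ are symplectic deformations of $\widetilde U$. In both, the class of the form is $te$, because classes from $H^2(Y)$ vanish on $\widetilde U$.

We argue as in \cite{KV}. The sheaf of symplectic vector fields is $\cO/\IC$, and $H^i(\widetilde U,\cO)=0$ for $i>0$, so $H^1(\widetilde U,\cO/\IC)=H^2(\widetilde U,\IC)$. A symplectic isomorphism modulo $t^k$ extends locally modulo $t^{k+1}$ by Darboux's theorem. The obstruction to a global extension is the coefficient of $t^k$ in the difference of the classes of the two forms, and this is zero. So the two deformations are isomorphic to all orders. Pushing forward the structure sheaves gives an isomorphism between the completed local rings of $\cY$ and $\cM_\beta$ over $\IC[[t]]$.

We now have two involutions $\iota'$ and $\iota''$ of one complete ring, congruent modulo $t$. The automorphism $\gamma=\iota'\iota''$ is the identity modulo $t$, so it has the square root $\exp(\frac12\log\gamma)$. This root conjugates $\iota''$ to $\iota'$. Hence we may assume that the formal isomorphism is equivariant.

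Embed both germs equivariantly in $\IC^k\times\Delta$, with a linear action on $\IC^k$, extending the same embedding of the central fibre. The isomorphism takes the form $x\mapsto x+t\phi_1(x,t)$, where $\phi_1$ is an equivariant formal series. The condition that it map one germ into the other is a system of analytic equations. By the equivariant form \cite{BM} of Artin's theorem \cite{Artin}, an equivariant formal solution of such a system can be approximated to any order by equivariant convergent solutions. Any of these is an isomorphism on the central fibre, hence an isomorphism by flatness. With a parameter the proof is the same, using relative forms and treating the parameter as an additional coordinate.

For the last statement, pull back the relative symplectic form of the model by $\phi$. Since $\pi$ is an isomorphism in codimension one on $\cX$, the pull-back extends to $\cX$ near $\pi^{-1}(y)$. It differs from the form of $\cX$ by $t\eta$, where $\eta$ is a closed relative holomorphic two-form. The class of $\eta$ vanishes at $t=0$, because $H_2(\widetilde U,\IQ)$ is spanned by complete curves. Thus $t\phi^*e\equiv te$ modulo $t^2$.\eprf

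\section{The cohomology of the fixed locus}\label{cohom}

For a representation $H$ of a group and a character $\chi$, we write $H^\chi$ for the $\chi$-isotypic part.

\begin{teo}\label{fixed}
Let $F$ be the fixed locus of the smoothed pair of $(S,\tau)$. Then
$$h^{p,q}(F,\cL)=\sum_{\beta\ \mathrm{odd}}\dim H^{p-s_\beta,\,q-s_\beta}(W_\beta)^{\chi_\beta},\qquad s_\beta=\frac{n-d_\beta}2 .$$
\end{teo}

If $Y^\tau$ is empty then so is $F$, so we assume that $Y^\tau\neq\emptyset$. By Lemma \ref{real} the class of $\cL$ in $H^1(X_t^\iota,\IZ/2)$ is invariant under monodromy. Hence $\cL$ extends to the part of $\cY^\iota$ lying over the punctured disc. Let $\Psi$ be its complex of nearby cycles, shifted by $n$. This is a self-dual perverse sheaf on $Y^\tau$. We shall compare it with the sheaves
$$Q_\beta=(\nu_{\beta*}\IQ)^{\chi_\beta}[d_\beta].$$
As $W_\beta$ is smooth and $\nu_\beta$ is finite, $Q_\beta$ is the intersection complex of the rank one local system on $Z_\beta$ defined by $\chi_\beta$.

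\subsection{The stalks}\label{stalks}

Signs matter in what follows, so we first normalize the local identifications of $\cL$. We compute nearby cycles along the positive real axis. The union of $Y_{\reg}$ and of the fibres $X_t$ with $t>0$ is a simply connected manifold with boundary $Y_{\reg}$. Let $\cD$ be the Real line bundle of class $e$ on it.

On $Y_{\reg}$ the bundle $\cO^{[N]}$ is the flat bundle of functions on the $N$ points of a cycle. Its determinant, which we call the {\it sign bundle}, is a Real line bundle of class $e$. Since $H^1(Y_{\reg},\IZ)=0$, Lemma \ref{real} allows us to fix an isomorphism of $\cD|_{Y_{\reg}}$ with the sign bundle.

We make the same choices once and for all on each $\cM_m$. On $\cM_\beta$ we take the tensor product of the bundles of the factors, with Real structure $v\otimes v'\mapsto Jv'\otimes Jv$ on a doubled factor. On the boundary we identify it with the sign bundle by taking the exterior product in the order of the factors, multiplied by a constant which makes the identification Real.

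Let $\phi$ be as in Proposition \ref{local}. The Milnor fibre of $\cY$ at $y$ is simply connected, so $\phi$ lifts to an isomorphism of Real line bundles. On the boundary the lift is an automorphism of the sign bundle. The smooth locus of the germ $(Y,y)$ is connected and has finite fundamental group, so by Lemma \ref{real} this automorphism acts on the orientation system by a single sign. We {\it normalize} the lift by requiring this sign to be $1$. By the same lemma, this determines its action on $\cL$. Thus $\phi$ determines an isomorphism
\begin{equation}\label{stalk}
\cH^{k-n}(\Psi)_y\cong H^k\Big(\prod_iF_{m_i}\times\prod_jC_{k_j},\ \cL\Big).
\end{equation}
On a factor $C_{k_j}$ the system $\cL$ is trivialized by the vectors $v\otimes Jv$.

Translations act on the model, and they make it a product along the stratum of $o$. Hence $\Psi$ is constructible with respect to the strata $Z_\beta$.

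\begin{lem}\label{count}
At every point of $Y^\tau$ the stalks of $\Psi$ and of $\bigoplus_{\alpha\ \mathrm{odd}}Q_\alpha$ have the same Euler characteristic.
\end{lem}
\prf Let $y$ be as in (\ref{cycle}). By (\ref{stalk}) and Lemma \ref{euler}, the first number is $(-1)^n\prod p'(m_i)\prod p(k_j)$.

The stalk of $Q_\alpha$ lies in degree $-d_\alpha$, which has the parity of $n$ when $\alpha$ is odd. Its dimension is the number of $G_\alpha$-orbits in $\nu_\alpha^{-1}(y)$ on whose stabilizer $\chi_\alpha$ is trivial. This condition says that no coordinate in a factor $S$ lies on $D$, and that no two coordinates in factors $D$ with the same multiplicity coincide. As $\alpha$ varies, such orbits correspond to the choice of a partition of each $m_i$ into distinct odd parts and of an arbitrary partition of each $k_j$.\eprf

\subsection{The local systems}

\begin{lem}\label{monodromy}
Let $\beta$ be odd, and suppose that $\cH^{-d_\beta}(\Psi)$ has rank one on $Z_\beta$. Then it is the local system defined by $\chi_\beta$.
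\end{lem}
\prf By Lemma \ref{euler} and the K\"unneth formula, the right hand side of (\ref{stalk}) for $k=n-d_\beta$ is
$$H=\bigotimes_iH^{m_i-1}(F_{m_i},\cL)\otimes\bigotimes_jH^{2k_j-2}(C_{k_j},\IQ).$$
By hypothesis every factor is a line. A point $w\in W_\beta^\circ$, a framing and an extension $\phi$ identify the stalk at $\nu_\beta(w)$ with $H$. We claim that this identification depends only on $w$.

Fix the framing first. Let $\Gamma$ be the group of equivariant automorphisms of the germ $(\cM_\beta,o)$ which preserve $t$ and are the identity modulo $t$. Through normalized lifts $\Gamma$ acts on $H$, preserving the image of the integral cohomology. So it acts by a character $\Gamma\ra\{\pm1\}$, and we must show that this character is trivial.

An element $\gamma\in\Gamma$ has the formal square root $\exp(\frac12\log\gamma)$. Approximate it, as in Proposition \ref{local}, by some $\gamma_1\in\Gamma$. Then $\gamma_2=\gamma\gamma_1^{-2}$ is tangent to the identity to as high an order as we wish. If this order exceeds the weights of a set of homogeneous generators of $\IC[\cM_\beta]$, the conjugates of $\gamma_2$ by the contracting $\IC^*$-action form a holomorphic family in $\Gamma$ which tends to the identity. Hence $\gamma_2$ acts trivially on $H$, and so does $\gamma=\gamma_2\gamma_1^2$.

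So the identification depends at most on $w$ and on the framing. By the statement on parameters in Proposition \ref{local}, it is locally constant in a holomorphic family of framings. This proves the claim.

For $w'$ near $w$ we may use the same $\phi$, followed by a translation. Therefore the identifications trivialize the pull-back of the local system to $W_\beta^\circ$. It remains to find the action of $G_\beta$ on $H$.

An element of $G_\beta$ relabels the charts, so it composes $\phi$ with a permutation of the factors of $\cM_\beta$. The normalized lift of this permutation is the permutation of tensor factors, multiplied by the sign of the corresponding permutation of the $N$ points. We examine the three kinds of generators.
\begin{enumerate}
\item The exchange of two factors $F_m$ acts trivially on $H^{m-1}\otimes H^{m-1}$, because $m-1$ is even. The permutation of the points has sign $(-1)^m=-1$.
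\item The exchange of the two copies of $\cM_k$ in a doubled factor acts on the fixed locus $C_k$ as $\iota$, and preserves the trivialization $v\otimes Jv$. It multiplies $e^{k-1}$ by $(-1)^{k-1}$. The permutation of the points has sign $(-1)^k$, so the total sign is $-1$.
\item For the exchange of two doubled factors both signs are $1$.
\end{enumerate}
Thus $G_\beta$ acts by $\chi_\beta$.\eprf

\begin{pro}\label{decomp}
We have $\Psi\cong\bigoplus_{\beta\ \mathrm{odd}}Q_\beta$.
\end{pro}
\prf We use descending induction on the dimension of the strata. Suppose the statement holds on the union of the strata of dimension greater than $k$, and work on the union of those of dimension at least $k$. The intermediate extension of $\Psi$ from the smaller open set is $P=\bigoplus Q_\alpha$, where $\alpha$ runs over the odd types with $d_\alpha>k$.

The composition factors of $\Psi$ are those of $P$, together with shifted local systems on strata of dimension $k$. Let $\mu$ be the total rank of the latter on a component of a stratum $Z_\beta$. Comparing Euler characteristics of stalks and using Lemma \ref{count}, we find $\mu=1$ if $\beta$ is odd and $\mu=0$ otherwise.

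If $\mu=0$, then $\Psi\cong P$ along this component. If $\mu=1$, then $\Psi$ is not the intermediate extension, so it has a nonzero subobject or quotient supported on the component. By self-duality it has both. The map from the subobject to the quotient is an isomorphism, since otherwise $\mu\geq2$. So this factor splits off.

It follows that $\Psi$ is the direct sum of $P$ and of a shifted rank one local system on each odd stratum of dimension $k$. This local system is $\cH^{-k}(\Psi)$, because $\cH^{-k}(P)$ vanishes on such a stratum. Lemma \ref{monodromy} identifies it.\eprf

{\it Proof of Theorem \ref{fixed}.} The system $\cL$ has finite monodromy, so it underlies a polarizable variation of Hodge structure of weight zero. By Saito's theory \cite{Saito}, $\Psi$ underlies a mixed Hodge module whose weight filtration is the monodromy filtration centred at $n$. As $\cY$ is projective over $\Delta$, the cohomology of this module is the limit mixed Hodge structure of $H^*(F,\cL)$.

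By Proposition \ref{decomp}, $\Psi$ is a sum of pairwise non-isomorphic simple objects, so it has no nonzero nilpotent endomorphism. Hence it is pure of weight $n$. Its summand $Q_\beta$ then comes from a rank one variation of weight $n-d_\beta$, necessarily of type $(s_\beta,s_\beta)$. The limit Hodge structure on $H^k(F,\cL)$ is therefore
$$\bigoplus_{\beta\ \mathrm{odd}}H^{k-2s_\beta}(W_\beta,\IQ)^{\chi_\beta}(-s_\beta).$$
The graded pieces of the Hodge filtration keep their dimensions in the limit, and the formula follows.\eprf

\section{Mirror symmetry}\label{mirror}

\begin{teo}\label{main}
Let $(S,\tau)$ be a K3 or abelian surface with a non-symplectic involution, and let $(\check S,\check\tau)$ be a mirror of it; in the abelian case use the same fibre $Y$ for both. Let $n\geq2$ and $b\geq0$ with $n+b$ even, and put $d=2n+b$. Let $(X,\iota)$ and $(\check X,\check\iota)$ be irreducible holomorphic symplectic manifolds of dimension $2n$ with involutions, such that
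\begin{enumerate}
\item some deformation of $(X,\iota)$ is equivariantly birational to the natural pair of $(S,\tau)$;
\item $(\check X,\check\iota)$ is a deformation of the smoothed pair of $(\check S,\check\tau)$.
\end{enumerate}
Then the Calabi--Yau orbifolds $V=[(X\times E^b)/(\iota,-1)]$ and $\check V=[(\check X\times E^b)/(\check\iota,-1)]$ satisfy
$$h^{p,q}_{\orb}(\check V,\cL)=h^{d-p,q}_{\orb}(V)\qquad\text{for all }p,q .$$
\end{teo}

We shall write both sides as sums over the same set of {\it sectors}. A sector is a triple $(W,G,\chi)$ of one of the following two kinds.
\begin{itemize}
\item For a partition $\lambda$ of $N$ with $\ell$ parts, $W=W_\lambda\times E^b$ and $G=G_\lambda\times\langle(\tau,-1)\rangle$. The character $\chi$ is trivial on $G_\lambda$ and equals $(-1)^{N-\ell}$ on $(\tau,-1)$.
\item For an odd type $\beta$, the triple is $(W_\beta,G_\beta,\chi_\beta)$, counted $4^b$ times.
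\end{itemize}
We denote by $\check W$ the variety built in the same way from $(\check S,\check\tau)$.

\begin{lem}\label{sector}
For every sector, with $k=\dim W$, there is an isomorphism of representations of $G$
$$H^{p,q}(\check W)\cong H^{p,k-q}(W)\otimes\chi .$$
\end{lem}
\prf Suppose that $S$ is a K3 surface. The invariant part of $H^*(S,\IC)$ consists of $H^{0,0}$, $H^{2,2}$ and an $r$-dimensional subspace of $H^{1,1}$. The anti-invariant part consists of $H^{0,2}$, $H^{2,0}$ and a $(20-r)$-dimensional subspace of $H^{1,1}$. By (\ref{swap}) there are isomorphisms $H^{p,q}(\check S)\cong H^{p,2-q}(S)$ carrying $\check\tau^*$ to $-\tau^*$. Likewise there are isomorphisms $H^{p,q}(E)\cong H^{p,1-q}(E)$ which change the sign of the action of $-1$. Finally, (\ref{swap}) gives isomorphisms $H^{p,q}(\check D)\cong H^{p,1-q}(D)$.

Take the tensor product of these. The last isomorphisms reverse the parity of the degree, so by the Koszul rule they twist the permutation action on the factors $D$ by the sign character. This proves the lemma for sectors of the second kind. For those of the first kind, $(\tau,-1)$ acquires the sign $(-1)^{\ell+b}$, which equals $(-1)^{N-\ell}$ because $N+b$ is even.

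Suppose that $S$ is abelian. Then $\check W=W$ is a union of translates of an abelian variety, and $G$ acts by affine maps. If $T$ is the space of translation invariant holomorphic one-forms, then
$$H^{p,q}(W)=H^0(W)\otimes\textstyle\bigwedge^pT\otimes\bigwedge^q\overline T .$$
The representation $T$ is defined over $\IQ$, so $\bigwedge^q\overline T\cong\bigwedge^{k-q}\overline T\otimes\det T$. It remains to check that $\det T=\chi$. For a sector of the second kind this is immediate on the three kinds of generators. For one of the first kind, permutations of surfaces have determinant $1$, while $(\tau,-1)$ has determinant $(-1)^{\ell-1+b}=(-1)^{N-\ell}$.\eprf

{\it Proof of Theorem \ref{main}.} Both sides are deformation invariant. For a sector put $s=\frac12(d-\dim W)$.

We begin with $\check V$. The eigenspaces of $\check\iota^*$ form variations of Hodge structure over the whole disc $\Delta$, so their Hodge numbers can be computed at $t=0$. By Theorem \ref{gs} and Lemma \ref{sign}, the invariant cohomology of $\check X\times E^b$ is given by the sectors of the first kind. By Theorem \ref{fixed}, the fixed locus gives those of the second kind. Altogether
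\begin{equation}\label{minus}
h^{p,q}_{\orb}(\check V,\cL)=\sum_{\text{sectors}}\dim H^{p-s,q-s}(\check W)^\chi .
\end{equation}

Next let $Z\subset S^N$ be the preimage of $Y$. By Theorem \ref{yasuda} we may replace $V$ by the quotient of $Z\times E^b$ by $\mathfrak S_N\times\langle(\tau,-1)\rangle$. In suitable coordinates every element acts on the tangent space at a fixed point by a real matrix, so its age is half the codimension of its fixed locus.

A permutation of cycle type $\lambda$ has fixed locus $W_\lambda\times E^b$, on which its centralizer acts through $G_\lambda\times\langle(\tau,-1)\rangle$. Now consider the product of a permutation with $(\tau,-1)$. A cycle of odd length $m$ contributes the points $(p,\dots,p)$ with $p\in D$. A cycle of even length $2k$ contributes the points $(z,\tau z,\dots,z,\tau z)$ with $z\in S$, and the cycle itself acts on them by $z\mapsto\tau z$. So these conjugacy classes correspond to the odd types $\beta$, the fixed locus consists of $4^b$ copies of $W_\beta$, and the centralizer acts on each through $G_\beta$. Hence
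\begin{equation}\label{plus}
h^{p,q}_{\orb}(V)=\sum_{\text{sectors}}\dim H^{p-s,q-s}(W)^G .
\end{equation}

Applying Lemma \ref{sector} to each term gives $h^{p,q}_{\orb}(\check V,\cL)=h^{p,d-q}_{\orb}(V)$. By Serre duality in (\ref{plus}), this equals $h^{d-p,q}_{\orb}(V)$.\eprf

\section{The $K3^{[n]}$-type case}\label{k3n}

\subsection{The lattice polarized families}

From now on $S$ is a K3 surface with invariant lattice $M$. In this case the hypotheses of Theorem \ref{main} can be read off the second cohomology.

\begin{defi}
An involution $\iota$ of a manifold $X$ of $K3^{[n]}$-type is of type $M^{\pm}$ if there is a parallel transport operator $H^2(X,\IZ)\ra H^2(S^{[n]},\IZ)$ which carries $\iota^*$ to $\rho^{\pm}$.
\end{defi}

For type $M^-$ the system $\cL$ does not depend on the operator. Indeed, monodromy operators act by $\pm1$ on the discriminant group \cite[Section 9]{Mar}. So two choices of $e$ agree up to sign modulo $2n-2$ times an anti-invariant class, and the square of a Real line bundle has trivial orientation system.

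\begin{pro}\label{types}
A pair of type $M^+$ has a deformation which is equivariantly birational to a natural pair. A pair of type $M^-$ is a deformation of a smoothed pair. In both cases the underlying K3 surface has invariant lattice $M$.
\end{pro}
\prf We use the parallel transport operator as a marking, and we work in the components of the marked moduli spaces which contain $S$ and $S^{[n]}$. Recall that birational automorphisms of a manifold of $K3^{[n]}$-type act faithfully on its second cohomology (see \cite[Section 9]{Mar}).

For type $M^+$, deform $(X,\iota)$ so that $\Pic(X)=M\oplus\IZ e$. Let $S_1$ be a marked K3 surface with the same period. Then $\Pic(S_1)=M$, so $\tau^*$ is induced by an involution $\tau_1$ of $S_1$. By the global Torelli theorem \cite[Theorem 1.3]{Mar}, $X$ is birational to $S_1^{[n]}$. The birational map is equivariant, because both involutions act as $1$ on the Picard lattice and as $-1$ on its orthogonal.

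For type $M^-$, choose a primitive class $h\in M$ which is ample on $X$ and is orthogonal to no root of $M$. Let $\Omega$ be the component of the period domain of $M^\perp\oplus\IZ e$ containing the period of $X$. Consider the marked manifolds with period in $\Omega$ on which $h$ is ample. By the polarized Torelli theorem \cite[Theorems 1.10 and 8.4]{Mar}, they are parametrized by the complement of a proper closed analytic subset of $\Omega$, which is connected. On each of them $\rho^-$ is induced by a unique involution, and this involution extends to the nearby members. So all these pairs are deformations of $(X,\iota)$.

Now take a marked K3 surface $S_1$ with very general period in $\Omega\cap e^\perp$. It carries an involution $\tau_1$ as before. The class $h$ lies in its positive cone, since $\Omega$ is connected. After changing the marking by an element of the Weyl group of $M$, we may assume that $h$ is ample on $S_1$. By the proof of Proposition \ref{constr}, the smoothed pair of $(S_1,\tau_1)$ is then one of the pairs above.\eprf

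\begin{cor}\label{lattice}
Suppose that $M^\perp=U\oplus\check M$. Then the conclusion of Theorem \ref{main} holds for every pair $(X,\iota)$ of type $M^+$ and every pair $(\check X,\check\iota)$ of type $\check M^-$.
\end{cor}

\begin{rem}
The $B$-field cannot be omitted unless $\check\iota$ has no fixed point. If there is one, then $Y^{\check\tau}$ contains a reduced cycle involving a pair $z+\check\tau z$. Moving $z$ to $\check\tau z$ gives a loop in the fixed locus along which $\cL$ has monodromy $-1$. Hence $h^{0,0}(F,\cL)<h^{0,0}(F)$, and the untwisted Hodge numbers of $\check V$ are not mirror to those of $V$.
\end{rem}

\subsection{A product formula}

The next statement does not require the existence of a mirror.

\begin{teo}\label{product}
Let $F$ be the fixed locus of an involution of type $M^-$ on a manifold of $K3^{[n]}$-type, and let $r$, $c$, $g$ be the invariants of $M$ from Section \ref{surf}. Then $\sum h^{p,q}(F,\cL)\,x^{p+q-n}y^{p-q}$ is the coefficient of $z^n$ in
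$$\prod_{m\ \mathrm{odd}}\frac{(1+xz^m)^c(1+x^{-1}z^m)^c}{(1-yz^m)^g(1-y^{-1}z^m)^g}\ \prod_{m\ \mathrm{even}}\frac1{(1-y^2z^m)(1-y^{-2}z^m)(1-z^m)^{20-r}},$$
where $m$ runs over positive integers.
\end{teo}
\prf Apply Proposition \ref{types} and Theorem \ref{fixed}. The space $H^*(W_\beta)^{\chi_\beta}$ is a tensor product. Each odd multiplicity $m$ contributes a graded exterior power of $H^*(D)$, and each multiplicity $k$ of a pair contributes a symmetric power of the anti-invariant part of $H^*(S)$. In the graded exterior powers, the classes in $H^{0,0}(D)$ and $H^{1,1}(D)$ anticommute, and those in $H^{1,0}(D)$ and $H^{0,1}(D)$ commute. Summing over $\beta$, with $m=2k$ in the second product, gives the formula.\eprf

A flat twist does not change Euler characteristics, so Theorem \ref{product} also gives all the numbers $\chi(F,\Omega_F^p)$. For example, $\chi(\cO_F)$ is the coefficient of $z^n$ in $(1+z)^{c-g}/(1-z^2)$.

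\subsection{Fourfolds}

For $n=2$ every isometry of the Beauville lattice is a monodromy operator up to sign, so the type of an involution depends only on the embedding of its invariant lattice. Of Nikulin's $75$ lattices, $63$ have a mirror. Corollary \ref{lattice} therefore applies to all the mirror pairs in \cite[Figure 1]{Camere}, with the exception of the one in which an invariant lattice has invariants $(14,6,0)$. Take $b=0$. Then the orbifold Hodge numbers of $V$ are the Hodge numbers of the smooth Calabi--Yau fourfold obtained by blowing up the singular locus of $X/\iota$, as in \cite{CGM}.

As an example, let $M$ have invariants $(19,1,1)$, so that $\check M=\langle2\rangle$. A general $\check X$ is a double EPW sextic \cite{OG}, and $\check X/\check\iota$ is the sextic itself. Theorem \ref{product}, with $r=1$, $c=1$ and $g=10$, gives for its singular surface $F$
$$h^{0,0}(F,\cL)=0,\quad h^{1,0}(F,\cL)=10,\quad h^{2,0}(F,\cL)=56,\quad h^{1,1}(F,\cL)=120 .$$
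Since $F$ has $q=0$ and $p_g=45$, the double cover defined by $\cL$ has $q=10$ and $p_g=101$. These are the known invariants of the double EPW surface (see \cite{Logachev,DK}). On the natural side the fixed locus is $D^{(2)}\sqcup S/\tau$, which has $56$ components, $h^{1,0}=10$, $h^{2,0}=0$ and $h^{1,1}=120$. The resulting Hodge numbers are the following.
$$\begin{array}{l|cccc}
 & h^{1,1} & h^{2,1} & h^{3,1} & h^{2,2}\\ \hline
\text{crepant resolution of }S^{[2]}/\tau & 76 & 10 & 1 & 332\\
\text{EPW sextic with the $B$-field} & 1 & 10 & 76 & 332\\
\text{crepant resolution of the EPW sextic} & 2 & 0 & 65 & 312
\end{array}$$

\end{document}
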